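\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Ghd}{Ghd}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\chd}{chd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}}

\numberwithin{equation}{section}

\title[Gorenstein dimensions and coarse geometry]{Gorenstein dimensions of groups and coarse geometry}
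\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gorenstein dimension, quasi-isometry, skew group rings, asymptotic dimension}

\begin{document}

\begin{abstract}
For a countable group $G$ and a commutative noetherian ring $R$, we prove that the Gorenstein cohomological dimension of $G$ over $R$ equals the coarse cohomological dimension of the metric space $G$. We give a similar description of the Gorenstein homological dimension. Consequently, both dimensions are monotone under coarse embeddings, and they are quasi-isometry invariants of all finitely generated groups, with no finiteness hypothesis. It also follows that every countable group of finite asymptotic dimension has finite Gorenstein cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

The cohomological dimension of a group is infinite as soon as the group has torsion, and two replacements have been proposed that avoid this defect. The algebraic one is the Gorenstein cohomological dimension $\Gcd_R G$. It agrees with the cohomological dimension $\cd_R G$ when the latter is finite, and its finiteness governs the existence of complete resolutions, see for example~\cite{Ikenaga,CK,BDT,ET18}. Its homological companion $\Ghd_R G$ is studied in~\cite{ET25,KS,EGR}. The geometric replacement is the coarse cohomological dimension $\ccd_R X$, introduced by Margolis~\cite{Margolis} for an arbitrary metric space $X$. For a countable group it, too, agrees with $\cd_R G$ when the latter is finite.

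It is natural to ask whether the Gorenstein dimensions depend only on the large scale geometry of the group. Gersten~\cite{Gersten} proved that cohomological dimension is a quasi-isometry invariant among groups of type $FP$. Building on work of Shalom~\cite{Shalom}, Sauer~\cite{Sauer} showed that $\cd_R H\leq \cd_R G$ if $H$ coarsely embeds in $G$ and $\cd_R H$ is finite. Li~\cite{Li} established the coarse invariance of cohomology with many coefficients, including free ones. If $\Gcd_R G$ is finite, then it is the top degree in which $G$ has cohomology with free coefficients~\cite{Holm}. These results therefore compare quasi-isometric groups whose Gorenstein dimensions are \emph{both known to be finite}; see also~\cite{MargolisCodim} for groups of type $FP_\infty$. They do not show that finiteness passes from one group to the other, because vanishing of cohomology does not detect it. For instance, Thompson's group $F$ has no cohomology with free coefficients~\cite{BrownGeoghegan}, yet it contains free abelian groups of every finite rank and so has infinite Gorenstein dimension. As far as we know, the unconditional question has remained open, even over a field.

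In this paper we answer it by showing that the two replacements are the same. We prove that $\Gcd_R G=\ccd_R G$ for every countable group $G$ and every commutative noetherian ring $R$, and we obtain a parallel formula for $\Ghd_R G$. The link between the two sides is the skew group ring $R^G\rtimes G$ over the ring of \emph{all} functions $G\to R$. A non-equivariant map of bounded displacement becomes equivariant once its coefficients are regarded as functions on $G$.

Section~\ref{s:char} recalls the Gorenstein dimensions and describes them by means of characteristic modules. Section~\ref{s:coarse} contains the coarse dimensions, which we define through chain maps called compressions. In Section~\ref{s:to.coarse} we turn a characteristic module into a compression. The reverse passage is carried out in Section~\ref{s:to.char}, where the coefficients of a compression are shown to generate a characteristic module; see Theorem~\ref{t:converse}.

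In Section~\ref{s:main} we assemble the main result, Theorem~\ref{t:main}, and deduce coarse invariance (Corollary~\ref{c:invariance}). We also prove that $\Ghd_R G\leq \asdim G$ and $\Gcd_R G\leq \asdim G+1$ for all countable groups. The related inequality of~\cite{Margolis}, which rests on work of Dranishnikov~\cite{Dranishnikov}, assumes in advance that the dimension is finite and that the space is coarsely uniformly acyclic. We close with some algebraic consequences of the geometric theorems in~\cite{Margolis}.

\section{Gorenstein dimensions and characteristic modules}\label{s:char}

Throughout, $R$ is a non-zero commutative noetherian ring and $G$ is a countable group. Unadorned tensor products are over $R$ and carry the diagonal action of $G$. We shall use freely that the tensor product of a projective (respectively, flat) $RG$-module with an $R$-projective (respectively, $R$-flat) $RG$-module is projective (respectively, flat).

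\subsection{The standard complex}
For a non-empty set $X$, let $C_k(X)$ be the free $R$-module on the \emph{simplices} $\sigma=(x_0,\ldots,x_k)\in X^{k+1}$, with the usual boundary $\partial$. On $C_0(X)$ we take $\partial$ to be the augmentation $\varepsilon\colon C_0(X)\to R$. Let $Z_k(X)$ be the kernel of $\partial$ on $C_k(X)$, and put $Z_{-1}(X)=R$. For $x\in X$, the cone operator $x\ast(x_0,\ldots,x_k)=(x,x_0,\ldots,x_k)$ satisfies $\partial(x\ast z)=z$ for $z\in Z_k(X)$ and $k\geq 0$. Hence the sequences
\[0\longrightarrow Z_k(X)\longrightarrow C_k(X)\longrightarrow Z_{k-1}(X)\longrightarrow 0\]
are exact and split over $R$.

When $X=G$ we write $C_k$ and $Z_k$. Then $C$ is a free $RG$-resolution of $R$, and $C\otimes A$ is a resolution of $A$ for every $RG$-module $A$. If $A$ is $R$-projective, this resolution is projective, and so $\pd_{RG}A\leq n$ if and only if $Z_{n-1}\otimes A$ is projective. Likewise, if $A$ is $R$-flat, then $\fd_{RG}A\leq n$ if and only if $Z_{n-1}\otimes A$ is flat.

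\subsection{Gorenstein dimensions}
An $RG$-module is \emph{Gorenstein projective} if it is a module of cycles in an exact complex of projective modules that stays exact under $\Hom_{RG}(-,P)$ for all projective $P$. It is \emph{Gorenstein flat} if it is a module of cycles in an exact complex of flat modules that stays exact under $I\otimes_{RG}-$ for all injective $I$. The least length of a resolution of the trivial module $R$ by Gorenstein projective (respectively, Gorenstein flat) modules is denoted $\Gcd_R G$ (respectively, $\Ghd_R G$).

We need the following known facts.
\begin{enumerate}
\item[(F1)] Over any ring, the Gorenstein projective modules are closed under extensions~\cite{Holm}, and so are the Gorenstein flat modules~\cite{SS}.
\item[(F2)] Over a commutative noetherian local ring of Krull dimension $d$, every module of finite flat dimension has flat dimension at most $d$~\cite{AB58}.
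\item[(F3)] If an exact complex of projective modules has flat modules of cycles, then these are projective~\cite{BG,Neeman}.
\item[(F4)] A countably presented flat module has projective dimension at most one~\cite{Jensen}.
\end{enumerate}

\begin{Def}[Characteristic module]
Let $A$ be an $RG$-module with a $G$-fixed element $a$ such that $r\mapsto ra$ is injective on $R$, and put $\ov A=A/Ra$. We call $A$ a \emph{characteristic module} if $\ov A$ is $R$-projective and $\pd_{RG}A<\infty$. We call it a \emph{weak characteristic module} if $\ov A$ is $R$-flat and $\fd_{RG}A<\infty$.
\end{Def}

The next proposition is due to Bahlekeh, Dembegioti and Talelli~\cite{BDT} in the projective case over $\mathbb Z$. Versions under homological restrictions on $R$ are in~\cite{ET18,ET25,KS}. We give a proof valid for all noetherian $R$. Its first half uses the approximation argument of Auslander and Buchweitz~\cite{AB89}, and its second half is the construction of Cornick and Kropholler~\cite{CK}.

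\begin{Prop}\label{p:char}
Let $n\geq 0$.
\begin{enumerate}
\item $\Gcd_R G\leq n$ if and only if there is a characteristic module $A$ with $\pd_{RG}A\leq n$.
\item $\Ghd_R G\leq n$ if and only if there is a weak characteristic module $A$ with $\fd_{RG}A\leq n$.
\end{enumerate}
\end{Prop}
\begin{proof}
We prove both items together, with the words for (2) in parentheses. Let $\mathcal X$ be the class of Gorenstein projective (Gorenstein flat) modules.

We claim that if $M$ has an $\mathcal X$-resolution of length $n$, then there is an exact sequence $0\to M\to A\to L\to 0$ with $L\in\mathcal X$ and $A$ of projective (flat) dimension at most $n$. For $n=0$ this holds by the definition of $\mathcal X$. For $n>0$, write $M=X_0/K$, where $X_0\in \mathcal X$ and $K$ has an $\mathcal X$-resolution of length $n-1$. Take a sequence $0\to K\to A'\to L'\to 0$ by induction, and let $U$ be the pushout of $X_0$ and $A'$ over $K$. Then $U/A'\cong M$, and $U\in\mathcal X$ by (F1). Embed $U$ in a projective (flat) module $W$ with $W/U\in \mathcal X$. Then $A=W/A'$ and $L=W/U$ are as claimed.

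Apply this to $M=R$. Since $A$ has finite flat dimension over $R$, so does $L$. Now $L$ is a module of cycles in an exact complex of $R$-projective ($R$-flat) modules, and therefore all the modules of cycles of that complex have finite flat dimension over $R$. Localize at a prime of $R$ of height $d$. Each module of cycles is a $d$-th syzygy of another one, so it becomes flat by (F2). Thus all the modules of cycles are $R$-flat, and in case (1) they are $R$-projective by (F3). Hence $A$ is a (weak) characteristic module.

Conversely, let $A$ be as in the statement and put $M_j=Z_{n-1}\otimes \ov A^{\otimes j}$ for $j\geq 0$. There are exact sequences
\[0\longrightarrow M_j\longrightarrow M_j\otimes A\longrightarrow M_{j+1}\longrightarrow 0,\]
whose middle terms are projective (flat) because $Z_{n-1}\otimes A$ is. Splicing them with $\cdots\to C_{n+1}\to C_n\to Z_{n-1}\to 0$ gives an exact complex $T$ of projective (flat) modules. Every module of cycles $N$ of $T$ is $R$-flat, and $N\otimes A$ is projective (flat). So $T\otimes A$ is exact with projective (flat) modules of cycles.

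In case (1), let $P$ be projective. Evaluation at $a$ is a surjective $RG$-homomorphism $\Hom_R(A,P)\to P$, and so it splits. Thus $\Hom_{RG}(T,P)$ is a direct summand of the exact complex $\Hom_{RG}(T\otimes A,P)$. In case (2), let $I$ be injective. The embedding $I\to I\otimes A$ splits, so $I\otimes_{RG}T$ is a direct summand of the exact complex $I\otimes_{RG}(A\otimes T)$. In either case $Z_{n-1}\in\mathcal X$, and truncating $C$ gives an $\mathcal X$-resolution of $R$ of length $n$.
\end{proof}

\section{Coarse dimensions of metric spaces}\label{s:coarse}

Let $X$ be a non-empty metric space. For $Y\subseteq X$ and $0\leq r\leq\infty$, let $C^r(Y)$ be the subcomplex of $C(X)$ spanned by the simplices of diameter at most $r$ with vertices in $Y$. Write $N_s(\sigma)$ for the set of points within distance $s$ of a vertex of $\sigma$.

A linear map $f$ between modules of chains has \emph{displacement at most $s$} on a simplex $\sigma$ if all the simplices occurring in $f(\sigma)$ have their vertices in $N_s(\sigma)$. We say that $f$ is \emph{controlled} if, for each $r<\infty$, there is $s<\infty$ such that $f$ has displacement at most $s$ on all the simplices of diameter at most $r$. No restriction is placed on the coefficients of $f$.

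\begin{Def}[Compression]
An \emph{$n$-compression} of $C^r(Y)$ is an $R$-linear chain map $f\colon C^r(Y)\to C(X)$ that preserves the augmentation and vanishes in all degrees greater than $n$.
\begin{enumerate}
\item $\ccd_R X$ is the least $n$ such that $C(X)$ has a controlled $n$-compression.
\item $\chd_R X$ is the least $n$ with the following property: for each $r<\infty$ there is $s<\infty$ such that $C^r(Y)$ has an $n$-compression of displacement at most $s$ for every finite $Y\subseteq X$.
\end{enumerate}
Each is $\infty$ if there is no such $n$.
\end{Def}

\begin{Lemma}\label{l:homotopy}
Let $f$ be an $n$-compression of $C^r(Y)$. Then there is an $R$-linear map $h\colon C^r_n(Y)\to C_{n+1}(X)$ such that $\partial h\partial=\partial$ on $C^r_{n+1}(Y)$. If $f$ has displacement at most $s$ on $\sigma$ and all its faces, then $h$ has displacement at most $s$ on $\sigma$.
\end{Lemma}
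\begin{proof}
Put $h=0$ in degree $-1$ and define recursively, for $\sigma=(x_0,\ldots,x_k)$,
\[h(\sigma)=x_0\ast(\sigma-f(\sigma)-h(\partial\sigma)).\]
By induction on $k$, the chain in parentheses lies in $Z_k(X)$ and $1-f=\partial h+h\partial$. The bound on the displacement follows by the same induction, as $N_s(\tau)\subseteq N_s(\sigma)$ for each face $\tau$ of $\sigma$. In degree $n+1$ we have $1=\partial h+h\partial$, and applying $\partial$ gives $\partial=\partial h\partial$.
\end{proof}

\begin{Rmk}\label{r:margolis}
If $C(X)$ has a controlled $n$-compression, then $\partial h$ is a controlled retraction of $C_n(X)$ onto $Z_n(X)$. Conversely, such a retraction $\rho$ gives a controlled $n$-compression, namely the identity below degree $n$ and $1-\rho$ in degree $n$.

This shows that $\ccd_R X$ is the invariant of~\cite{Margolis}, which is defined there as the least length of a projective $R$-resolution over $X$. Indeed, $C(X)$ filtered by diameter is such a resolution, and its finite displacement maps are our controlled maps. A controlled retraction onto $Z_n(X)$ truncates it to length $n$. In the other direction, the comparison maps from $C(X)$ to a resolution of length $n$ and back compose to a controlled $n$-compression. Our proof of coarse invariance uses only the definition given above.
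\end{Rmk}

A map $u\colon X\to X'$ is a \emph{coarse embedding} if there are non-decreasing functions $\lambda,\mu\colon[0,\infty)\to[0,\infty)$, tending to infinity, with
\[\lambda(d(x,y))\leq d(u(x),u(y))\leq \mu(d(x,y))\]
for all $x,y\in X$. The first inequality in the next proposition is due to Margolis~\cite{Margolis}.

\begin{Prop}\label{p:monotone}
If $u\colon X\to X'$ is a coarse embedding, then $\ccd_R X\leq \ccd_R X'$ and $\chd_R X\leq \chd_R X'$.
\end{Prop}
\begin{proof}
Choose $v\colon X'\to X$ with $d(x',uv(x'))\leq d(x',u(X))+1$ for all $x'\in X'$. If $x'\in N_s(u(\sigma))$, then $uv(x')\in N_{2s+1}(u(\sigma))$. Hence $v(x')\in N_t(\sigma)$ for any $t$ with $\lambda(t)>2s+1$.

The induced chain maps $u_*$ and $v_*$ preserve the augmentation, and $u_*$ takes $C^r(Y)$ into $C^{\mu(r)}(u(Y))$. So if $f$ is an $n$-compression of $C^{\mu(r)}(u(Y))$ of displacement at most $s$, then $v_*fu_*$ is an $n$-compression of $C^r(Y)$ of displacement at most $t$. This proves the second inequality. For the first, apply the same formula to a controlled $n$-compression $f$ of $C(X')$.
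\end{proof}

Recall that $X$ has \emph{asymptotic dimension} $\asdim X\leq n$ if, for each $r<\infty$, it has a uniformly bounded cover such that every closed ball of radius $r$ meets at most $n+1$ members.

\begin{Prop}\label{p:asdim}
If $\asdim X\leq n$, then $C^r(X)$ has an $n$-compression of bounded displacement for each $r<\infty$. In particular, $\chd_R X\leq n$.
\end{Prop}
\begin{proof}
Take a cover as above and pick a point in each non-empty member. Let $c\colon X\to X$ send $x$ to the chosen point of some member containing $x$. Fix a total order on $X$. Let $\nu\colon C(X)\to C(X)$ kill the simplices with a repeated vertex, and send any other simplex to its increasing rearrangement times the sign of the rearranging permutation. This is the usual chain map onto the oriented chains, and it preserves the augmentation. If $\sigma$ has diameter at most $r$, then $c(\sigma)$ has at most $n+1$ distinct vertices. Thus $\nu c_*$ is an $n$-compression of $C^r(X)$. Its displacement is at most the supremum of the diameters of the members of the cover.
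\end{proof}

From here on, $G$ carries a left-invariant metric with finite balls. Such a metric is unique up to coarse equivalence, so $\ccd_R G$ and $\chd_R G$ are well defined by Proposition~\ref{p:monotone}. We write $C^r=C^r(G)$. For $r<\infty$, there are finitely many orbits of $k$-simplices of diameter at most $r$, and so $C^r_k$ is a finitely generated free $RG$-module.

\section{Compressions from characteristic modules}\label{s:to.coarse}

In this section we bound the coarse dimensions by the Gorenstein dimensions. The notion of displacement makes sense for maps with values in $C_k\otimes A$. Note that, for $r<\infty$, every $RG$-homomorphism $C^r_j\to C_k\otimes A$ has bounded displacement, since it suffices to check this on finitely many orbit representatives.

\begin{Thm}\label{t:direct}
One has $\ccd_R G\leq \Gcd_R G$ and $\chd_R G\leq \Ghd_R G$.
\end{Thm}
\begin{proof}
Suppose that $\Gcd_R G\leq n$. By Proposition~\ref{p:char}, there is a characteristic module $A$ with a projective resolution $Q$ of length at most $n$. Since $\ov A$ is $R$-projective, there is an $R$-linear map $\varphi\colon A\to R$ with $\varphi(a)=1$. Lift the map $R\to A$, $r\mapsto ra$, to an $RG$-chain map $\alpha\colon C\to Q$. Lift the identity of $A$ to an $RG$-chain map $\beta\colon Q\to C\otimes A$. Then
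\[f=(1\otimes\varphi)\beta\alpha\colon C\longrightarrow C\]
is an $R$-linear chain map that vanishes above degree $n$. It is controlled because $\beta\alpha$ is equivariant. For a $0$-simplex $\sigma$, we have $\varepsilon f(\sigma)=\varphi(a)=1$. Thus $\ccd_R G\leq n$.

Suppose now that $\Ghd_R G\leq n$, and let $A$ be a weak characteristic module with $\fd_{RG}A\leq n$. Fix $r<\infty$. The $RG$-module $W=C^r_n/\partial C^r_{n+1}$ is finitely presented, and $Z_{n-1}\otimes A$ is flat. Hence the homomorphism $W\to Z_{n-1}\otimes A$ induced by $c\mapsto \partial c\otimes a$ factors through a free module. It therefore lifts along the surjection $C_n\otimes A\to Z_{n-1}\otimes A$. Let $\gamma_n\colon C^r_n\to C_n\otimes A$ be the composite of the quotient map with such a lift. Put $\gamma_k(c)=c\otimes a$ for $k<n$, and $\gamma_k=0$ for $k>n$. Then $\gamma\colon C^r\to C\otimes A$ is an $RG$-chain map with $(\varepsilon\otimes 1)\gamma(\sigma)=a$ for each $0$-simplex $\sigma$. Being equivariant, it has displacement at most some $s<\infty$.

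Let $Y\subseteq G$ be finite. For each simplex $\sigma$ of $C^r(Y)$ of dimension at most $n$, write
\[\gamma(\sigma)=\sum_\tau \tau\otimes a_{\sigma,\tau},\]
where $\tau$ runs over the finitely many simplices of the same dimension with vertices in $N_s(\sigma)$. The identity $\partial\gamma=\gamma\partial$ on $C^r(Y)$, together with the condition on $0$-simplices, is a finite system of linear equations in the $a_{\sigma,\tau}$. Its coefficients are integers and its right hand sides are $0$ or $a$. Since $\ov A$ is $R$-flat, $Ra$ is a pure $R$-submodule of $A$. So the system has a solution $(b_{\sigma,\tau}a)$ with $b_{\sigma,\tau}\in R$. Then $f(\sigma)=\sum_\tau b_{\sigma,\tau}\tau$ defines an $n$-compression of $C^r(Y)$ of displacement at most $s$. As $s$ does not depend on $Y$, we conclude that $\chd_R G\leq n$.
\end{proof}

\section{Rings of functions as characteristic modules}\label{s:to.char}

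We now work towards the opposite inequalities. If $R'$ is a commutative $R$-algebra, let $(R')^G$ be the algebra of all functions $G\to R'$, with pointwise operations and the action $(gx)(g')=x(g\inv g')$.

Let $h\colon C_n\to C_{n+1}\otimes R'$ be a controlled $R$-linear map, where $G$ acts trivially on $R'$. For an $n$-simplex $\sigma$ and an $(n+1)$-simplex $\tau$, define $x_{\sigma,\tau}\in (R')^G$ by
\begin{equation}\label{eq:coefficients}
g\,h(g\inv\sigma)=\sum_\tau \tau\otimes x_{\sigma,\tau}(g)\qquad (g\in G).
\end{equation}
We call these the \emph{coefficient functions} of $h$. There are countably many of them.

\begin{Prop}\label{p:spread}
Let $0\leq r\leq\infty$, and suppose that $\partial h\partial c=\partial c\otimes 1$ for all $c\in C^r_{n+1}$. Let $S$ be a $G$-invariant $R$-subalgebra of $(R')^G$ containing the coefficient functions of $h$. Then there is a $G$-equivariant $S$-linear map
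\[\rho\colon C_n\otimes S\longrightarrow Z_n\otimes S\]
that fixes $\partial c\otimes y$ for all $c\in C^r_{n+1}$ and $y\in S$.
\end{Prop}
\begin{proof}
Fix $\sigma$. The translates $g\inv\sigma$ all have the same diameter, so $h$ has displacement at most some $s$ on all of them. Hence $x_{\sigma,\tau}=0$ unless $\tau$ has its vertices in the finite set $N_s(\sigma)$. We may thus define an $S$-linear map $H\colon C_n\otimes S\to C_{n+1}\otimes S$ by
\[H(\sigma\otimes y)=\sum_\tau\tau\otimes x_{\sigma,\tau}y.\]
For $k\in G$, the coefficient of $k\tau$ in $gh(g\inv k\sigma)$ is the coefficient of $\tau$ in $k\inv gh((k\inv g)\inv\sigma)$. This says that $x_{k\sigma,k\tau}=kx_{\sigma,\tau}$, and so $H$ is equivariant.

Put $\rho=\partial H$ and let $c\in C^r_{n+1}$. By \eqref{eq:coefficients}, evaluating the coefficients of $\rho(\partial c\otimes 1)$ at $g\in G$ yields
\[\partial\, g\,h(g\inv\partial c)=g\,\partial h\partial(g\inv c)=\partial c\otimes 1.\]
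Since $g$ is arbitrary, $\rho(\partial c\otimes 1)=\partial c\otimes 1$. The assertion now follows from $S$-linearity.
\end{proof}

The algebra $R^G$ need not be $R$-projective; for instance, it is not when $R=\mathbb Z$ and $G$ is infinite. The next lemma gets around this. It is a form of the classical fact that countable subgroups of $\mathbb Z^{\mathbb N}$ are free.

\begin{Lemma}\label{l:projective}
Every countable subset of $R^G$ is contained in a $G$-invariant subalgebra $S$ that is countably generated and projective as an $R$-module. Moreover, $S/R1$ is $R$-projective.
\end{Lemma}
\begin{proof}
Let $E=\{x_1,\ldots,x_m\}\subseteq R^G$, and put $v_g=(x_1(g),\ldots,x_m(g))\in R^m$. As $R$ is noetherian, the span of the $v_g$ is generated by finitely many of them, say $v_{g_1},\ldots,v_{g_l}$. Write $v_g=\sum_j y_j(g)v_{g_j}$. This defines $y_1,\ldots,y_l\in R^G$, and the $R$-linear map
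\[\theta_E(x)=\sum_{j=1}^l x(g_j)y_j\]
fixes each element of $E$. Fix such a choice for every finite set $E$.

The given subset lies in a countable set $\Sigma\subseteq R^G$ that contains $1$, is closed under products and translations, and contains the functions $y_j$ chosen for each of its finite subsets. The span $S$ of $\Sigma$ is an invariant subalgebra. Each finite subset of $S$ is fixed by some $\theta_E$ with $E\subseteq\Sigma$, and $\theta_E\colon S\to S$ factors through a finitely generated free module.

Enumerate $\Sigma$ as $z_1,z_2,\ldots$ and put $\pi_0=1_S$. Recursively, choose such a map $\theta_k$ fixing $\pi_{k-1}(z_1),\ldots,\pi_{k-1}(z_k)$, and put $\pi_k=(1-\theta_k)\pi_{k-1}$. Each element of $S$ is killed by $\pi_k$ for all large $k$. Since $\pi_{k-1}-\pi_k=\theta_k\pi_{k-1}$, we get $1_S=\sum_{k\geq 1}\theta_k\pi_{k-1}$. Write $\theta_k=q_kp_k$ with $p_k\colon S\to R^{l_k}$. The maps $p_k\pi_{k-1}$ then define a homomorphism $S\to\bigoplus_k R^{l_k}$, and the $q_k$ define a left inverse. Thus $S$ is projective.

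Evaluation at the identity of $G$ splits the inclusion $R1\to S$, which gives the last assertion.
\end{proof}

\begin{Thm}\label{t:converse}
Let $n\geq 0$.
\begin{enumerate}
\item If $\ccd_R G\leq n$, then $\Gcd_R G\leq n$.
\item If $\chd_R G\leq n$, then $\Ghd_R G\leq n$.
\item If $C^r$ has an $n$-compression of bounded displacement for each $r<\infty$, then $\Gcd_R G\leq n+1$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (1), Lemma~\ref{l:homotopy} provides a controlled map $h\colon C_n\to C_{n+1}$ with $\partial h\partial=\partial$. Let $S$ be an algebra as in Lemma~\ref{l:projective} containing its coefficient functions. Apply Proposition~\ref{p:spread} with $R'=R$ and $r=\infty$. It shows that $Z_n\otimes S$ is a direct summand of the projective $RG$-module $C_n\otimes S$. Hence the quotient $Z_{n-1}\otimes S$ is projective. So $S$, with the fixed element $1$, is a characteristic module with $\pd_{RG}S\leq n$, and Proposition~\ref{p:char} applies.

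For (2), put $R'=\prod_{m\geq 1}R\big/\bigoplus_{m\geq 1}R$ and $S=(R')^G$. Over a noetherian ring, products of flat modules are flat. Therefore $R'=\varinjlim_k\prod_{m\geq k}R$ and $S$ are $R$-flat. The map $R\to R'$ is a direct limit of split injections, and the inclusion of the constant functions $R'\to S$ is split. Thus $R\to S$ is a pure embedding, and $S/R1$ is $R$-flat.

Write $G$ as an increasing union of finite sets $Y_m$, and fix $r<\infty$. By Lemma~\ref{l:homotopy}, there are maps $h_m\colon C^r_n(Y_m)\to C_{n+1}$ with $\partial h_m\partial=\partial$ on $C^r_{n+1}(Y_m)$, all of displacement at most the same $s$. Define $h\colon C_n\to C_{n+1}\otimes R'$ as follows. If $\sigma$ has diameter greater than $r$, put $h(\sigma)=0$. Otherwise $h_m(\sigma)$ is defined for all large $m$, and we let the coefficient of $\tau$ in $h(\sigma)$ be the class of the sequence of coefficients of $\tau$ in the $h_m(\sigma)$. Only simplices $\tau$ with vertices in $N_s(\sigma)$ occur, so $h$ is well defined and controlled. Each $c\in C^r_{n+1}$ lies in $C^r_{n+1}(Y_m)$ for all large $m$, whence $\partial h\partial c=\partial c\otimes 1$. Proposition~\ref{p:spread} now gives an $RG$-homomorphism $\rho_r\colon C_n\otimes S\to Z_n\otimes S$ fixing $\partial(C^r_{n+1}\otimes S)$.

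As $r$ grows, the submodules $\partial(C^r_{n+1}\otimes S)$ exhaust $Z_n\otimes S$. So each finite subset of $Z_n\otimes S$ is fixed by some $\rho_r$, and therefore $Z_n\otimes S$ is a pure submodule of the flat $RG$-module $C_n\otimes S$. The quotient $Z_{n-1}\otimes S$ is then flat. Thus $S$ is a weak characteristic module with $\fd_{RG}S\leq n$, and (2) follows from Proposition~\ref{p:char}.

For (3), Lemma~\ref{l:homotopy} gives, for each positive integer $r$, a map $C^r_n\to C_{n+1}$ of bounded displacement. Extend it by zero on the simplices of larger diameter. The result is a controlled map $h^{(r)}\colon C_n\to C_{n+1}$ with $\partial h^{(r)}\partial=\partial$ on $C^r_{n+1}$. Let $S$ be an algebra as in Lemma~\ref{l:projective} containing the coefficient functions of all the $h^{(r)}$. As in the previous paragraph, $Z_{n-1}\otimes S$ is flat. It is also the cokernel of the map $C_{n+1}\otimes S\to C_n\otimes S$ of countably generated projective $RG$-modules, and so it is countably presented. By (F4) it has projective dimension at most one. Hence $S$ is a characteristic module with $\pd_{RG}S\leq n+1$, and we conclude by Proposition~\ref{p:char}.
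\end{proof}

\section{Gorenstein dimensions as coarse dimensions}\label{s:main}

We can now state the main result. Recall that a module over the skew group ring $R^G\rtimes G$ is an $R^G$-module with a semilinear action of $G$; an example is $R^G$ itself.

\begin{Thm}\label{t:main}
Let $G$ be a countable group and $R$ a non-zero commutative noetherian ring. Then
\[\Gcd_R G=\ccd_R G=\pd_{R^G\rtimes G}R^G\qquad\text{and}\qquad \Ghd_R G=\chd_R G,\]
where the value $\infty$ is allowed.
\end{Thm}
\begin{proof}
Theorems~\ref{t:direct} and~\ref{t:converse} give everything except the equality with the projective dimension. The complex $C\otimes R^G$ is a free $R^G\rtimes G$-resolution of $R^G$. So that dimension is at most $n$ if and only if there is an $R^G\rtimes G$-linear retraction $\rho$ of $C_n\otimes R^G$ onto $Z_n\otimes R^G$.

If $\ccd_R G\leq n$, then such a retraction is provided by Lemma~\ref{l:homotopy} and Proposition~\ref{p:spread}, with $S=R^G$. Conversely, given $\rho$, send $c\in C_n$ to the chain obtained by evaluating the coefficients of $\rho(c\otimes 1)$ at the identity. This is a retraction of $C_n$ onto $Z_n$, and it is controlled because $\rho$ is equivariant. Thus $\ccd_R G\leq n$ by Remark~\ref{r:margolis}.
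\end{proof}

Combining the theorem with Proposition~\ref{p:monotone} answers the question raised in the introduction.

\begin{Cor}\label{c:invariance}
Let $G$ and $H$ be countable groups. If $H$ coarsely embeds in $G$, then
\[\Gcd_R H\leq\Gcd_R G\qquad\text{and}\qquad \Ghd_R H\leq \Ghd_R G.\]
In particular, $\Gcd_R$ and $\Ghd_R$ are quasi-isometry invariants of finitely generated groups.
\end{Cor}

Since $\Gcd_R\leq \cd_R$, with equality when $\cd_R$ is finite~\cite{Holm}, this contains Sauer's inequality~\cite{Sauer} for noetherian coefficients. We turn to asymptotic dimension.

\begin{Cor}\label{c:asdim}
For every countable group $G$, one has
\[\Ghd_R G\leq\asdim G\qquad\text{and}\qquad \Gcd_R G=\ccd_R G\leq\asdim G+1.\]
If $G$ is of type $FP_\infty$ over $R$, then $\Gcd_R G\leq\asdim G$.
\end{Cor}
\begin{proof}
The displayed statements follow from Proposition~\ref{p:asdim} and Theorems~\ref{t:converse} and~\ref{t:main}. For groups of type $FP_\infty$, Emmanouil, Golfis and Ren proved that $\Gcd_R G=\Ghd_R G$~\cite{EGR}.
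\end{proof}

Theorem~\ref{t:main} also converts geometric theorems into statements about group rings. We use two results of Margolis~\cite{Margolis}. The first is that a quasi-geodesic space $X$ satisfies $\ccd_R X\leq 1$ if and only if it is quasi-isometric to a tree. The second is that a countable group satisfying the hypothesis of (2) below has finite coarse cohomological dimension over $K$.

\begin{Cor}\label{c:algebra}
Let $G$ be a countable group.
\begin{enumerate}
\item If $G$ is finitely generated, then $\Gcd_R G\leq 1$ if and only if $G$ is virtually free.
\item Let $K$ be a field. Suppose that $H^k(G,KG)=0$ for $k<n$ and that $\dim_K H^n(G,KG)=1$. Then $\Gcd_K G<\infty$, and $KG$ has finite injective dimension over itself.
\end{enumerate}
\end{Cor}
\begin{proof}
By the theorems of Stallings and Dunwoody, a finitely generated group is quasi-isometric to a tree exactly when it is virtually free. This gives (1).

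In (2), Theorem~\ref{t:main} shows that $d=\Gcd_K G$ is finite. Let $A$ be a characteristic module with $\pd_{KG}A\leq d$. As in the proof of Proposition~\ref{p:char}, $KG$ is a direct summand of $\Hom_K(A,KG)$. So, for every module $M$, the group $\Ext^{d+1}_{KG}(M,KG)$ is a direct summand of $\Ext^{d+1}_{KG}(M\otimes A,KG)$. The latter vanishes because $\pd_{KG}(M\otimes A)\leq d$.
\end{proof}

Groups of Gorenstein cohomological dimension one were described over $\mathbb Z$ in~\cite{BDT}; see also~\cite{EGR}.

\begin{Example}
The lamplighter group $G=(\mathbb Z/2)\wr\mathbb Z$ has asymptotic dimension one and is not virtually free (see~\cite{Margolis}, where the example is attributed to Osin). Corollaries~\ref{c:asdim} and~\ref{c:algebra} give $\Gcd_R G=2$. So the summand $1$ in Corollary~\ref{c:asdim} cannot be removed.
\end{Example}

\begin{Rmk}
Our results do not decide whether ordinary cohomological dimension is a quasi-isometry invariant of all finitely generated torsion-free groups. They do reduce that problem to algebra. By Corollary~\ref{c:invariance}, a torsion-free group that coarsely embeds in a group of finite cohomological dimension has finite Gorenstein cohomological dimension over $\mathbb Z$. A conjecture of Talelli~\cite{Talelli,BDT} predicts that every such group has finite cohomological dimension.
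\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AB58} M.~Auslander and D.~A. Buchsbaum, \emph{Homological dimension in noetherian rings. II}, Trans. Amer. Math. Soc. \textbf{88} (1958), 194--206.

\bibitem{AB89} M.~Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem{BDT} A.~Bahlekeh, F.~Dembegioti and O.~Talelli, \emph{Gorenstein dimension and proper actions}, Bull. Lond. Math. Soc. \textbf{41} (2009), 859--871.

\bibitem{BG} D.~J. Benson and K.~R. Goodearl, \emph{Periodic flat modules, and flat modules for finite groups}, Pacific J. Math. \textbf{196} (2000), 45--67.

\bibitem{BrownGeoghegan} K.~S. Brown and R.~Geoghegan, \emph{An infinite-dimensional torsion-free $FP_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

\bibitem{CK} J.~Cornick and P.~H. Kropholler, \emph{On complete resolutions}, Topology Appl. \textbf{78} (1997), 235--250.

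\bibitem{Dranishnikov} A.~Dranishnikov, \emph{Cohomological approach to asymptotic dimension}, Geom. Dedicata \textbf{141} (2009), 59--86.

\bibitem{EGR} I.~Emmanouil, K.~Golfis and W.~Ren, \emph{Gorenstein dimensions and Hirsch length of groups}, arXiv:2608.22386.

\bibitem{ET18} I.~Emmanouil and O.~Talelli, \emph{Gorenstein dimension and group cohomology with group ring coefficients}, J. Lond. Math. Soc. \textbf{97} (2018), 306--324.

\bibitem{ET25} I.~Emmanouil and O.~Talelli, \emph{Characteristic modules and Gorenstein (co-)homological dimension of groups}, J. Pure Appl. Algebra \textbf{229} (2025).

\bibitem{Gersten} S.~M. Gersten, \emph{Quasi-isometry invariance of cohomological dimension}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 411--416.

\bibitem{Holm} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{Ikenaga} B.~M. Ikenaga, \emph{Homological dimension and Farrell cohomology}, J. Algebra \textbf{87} (1984), 422--457.

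\bibitem{Jensen} C.~U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem{KS} I.~Kaperonis and D.-D. Stergiopoulou, \emph{Finiteness criteria for Gorenstein homological dimension and some invariants of groups}, arXiv:2311.02768.

\bibitem{Li} X.~Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. \textbf{18} (2018), 3477--3535.

\bibitem{MargolisCodim} A.~Margolis, \emph{Groups of cohomological codimension one}, arXiv:1908.08826.

\bibitem{Margolis} A.~Margolis, \emph{Coarse homological invariants of metric spaces}, arXiv:2411.04745.

\bibitem{Neeman} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

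\bibitem{Sauer} R.~Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. \textbf{16} (2006), 476--515.

\bibitem{Shalom} Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. \textbf{192} (2004), 119--185.

\bibitem{Talelli} O.~Talelli, \emph{On groups of type $\Phi$}, Arch. Math. (Basel) \textbf{89} (2007), 24--32.

\end{thebibliography}

\end{document}
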